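\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inj}{inj}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gpe}{\mathcal{G}_{p,e}}

\begin{document}

\begin{abstract}
Wilson proved that, for odd primes $p$ and $e$, the quotients of order $p^{2e+2}$ of the
Heisenberg group over $\F_{p^e}$ share their profiles of proper subgroups and proper
quotients, and yet fall into at least $p^{e-3}/e$ isomorphism classes. We give a short proof
by elementary linear algebra. One formula counts the $k$-tuples that satisfy a system of
commutator relations. For $k<2e$ its value is the same in all of these groups, and for $k=2e$
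it separates them into the required number of classes.
\end{abstract}

\title{One rank formula gives the threshold for subgroup profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Isomorphism of groups given by multiplication tables reduces to isomorphism of graphs. It is
therefore one of the barriers to improving the quasipolynomial bound for graphs to a polynomial
one \cite{Babai}. Gowers asked how large $k$ must be before a group of order $n$ is determined
by the number of its $k$-generated subgroups of each isomorphism type; see \cite{GG}. A bounded
$k$ would give a polynomial-time isomorphism test. Glauberman and Grabowski \cite{GG} showed
that $k$ must grow at least like $\sqrt{\log n}$. Wilson \cite{W16,W19} then showed that the
true order is $\log n$, using the following groups.

Let $p$ and $e$ be odd primes and put $q=p^e$. The Heisenberg group $H$ consists of the matrices
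\begin{align*}
  (\alpha,\beta,\gamma) & :=
  \begin{bmatrix} 1 & \alpha & \gamma\\ & 1 & \beta\\ & & 1\end{bmatrix},
  & \alpha,\beta,\gamma & \in\F_q.
\end{align*}
Write $d(G)$ for the least number of generators of a group $G$. The {\em subgroup profile} of
$G$ records, for each isomorphism type, how many proper subgroups have that type. The
{\em quotient-group profile} does the same for the groups $G/L$ with $1\neq L\trianglelefteq G$.

\begin{thm}[Wilson]\label{thm:main}
Every subgroup $N\leq H'$ with $|H:N|=p^{2e+2}$ is normal in $H$. Let $\Gpe$ be the set of the
resulting quotients $H/N$. All $G\in\Gpe$ have $d(G)=2e$, the same subgroup profile, and the
same quotient-group profile. The number of isomorphism classes in $\Gpe$ is at least
$p^{e-3}/e$.
\end{thm}

So for $e\geq 5$ these groups of order $n=p^{2e+2}$ force $k\geq \log_p n-2$ in Gowers's
question. Eick and Schanze \cite{ES} have recently studied groups of small order with similar
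coincidences.

We give a simpler proof of Theorem~\ref{thm:main}. The probability that $k$ random elements of
$H/N$ satisfy given commutator relations is an average of terms $q^{-\rank(A+\theta B)}$. Here
$A$ and $B$ are alternating $(k\times k)$-matrices over $\F_p$, and $N$ enters only through one
element $\theta$ of degree $e$ over $\F_p$. For $k<2e$ the matrices are too small for the rank
to depend on $\theta$, so the subgroup profiles agree. For $k=2e$ the rank can detect the
minimum polynomial of $\theta$, so there are many isomorphism classes.

\subsection{Earlier work}
The proof in \cite{W16} puts each quotient into a normal form built from a companion matrix.
It exhibits a maximal subgroup common to all the normal forms, shows that automorphisms are
transitive on maximal subgroups, and counts incidences. Both the normal form and the number of
classes are obtained through adjoint rings and tensor products. With the Jacobson density and
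Skolem--Noether theorems, these tools show that isomorphisms between quotients lift to $H$, a
special case of a theorem of Lewis and Wilson \cite{LW}. The rank formula replaces all of these
steps. It does not recover the lifting theorem or the isomorphism algorithms of \cite{LW,BMW},
which Theorem~\ref{thm:main} does not need.

Several of our ingredients are borrowed. The passage from homomorphisms to embeddings is due to
Lov\'asz \cite{Lovasz}. Ranks of commutator matrices are used to count conjugacy classes by
O'Brien and Voll \cite{OV} and by Rossmann \cite{R1}, and the exchange of kernels in
Section~\ref{sec:formula} is an instance of the duality studied in \cite{R2}. The polynomials
that separate the groups in Section~\ref{sec:types} are the Pfaffian invariants of Brooksbank,
Maglione, and Wilson \cite{BMW}; see also Lewis and Maglione \cite{LM}. The short argument for
quotient groups is essentially Wilson's. Our contribution is to obtain both the agreement of
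the subgroup profiles and the number of classes from a single count. The proof uses no result
from the papers just cited.

\subsection*{Preliminaries}
Groups are finite. We use the Burnside Basis Theorem in this form: a $p$-group $K$ of exponent
dividing $p$ has $|K:K'|=p^{d(K)}$. In $H$ we have
\begin{align}\label{eq:comm}
  [(\alpha,\beta,\gamma),(\alpha',\beta',\gamma')] & = (0,0,\alpha\beta'-\alpha'\beta)
\end{align}
and $(\alpha,\beta,\gamma)^m=(m\alpha,m\beta,m\gamma+\binom{m}{2}\alpha\beta)$. Hence $H$ has
exponent $p$, and $H'$ is the central subgroup of all $(0,0,\gamma)$, which we identify with
$\F_q$. The subgroups $N$ in Theorem~\ref{thm:main} are thus the $\F_p$-subspaces of codimension
$2$ in $\F_q$. Being central, they are normal. For $G=H/N$ we have $G'=\F_q/N$ and
$G/G'=\F_q^2$, so $d(G)=2e$. If $(\alpha,\beta)\neq(0,0)$ then $\alpha\beta'-\alpha'\beta$ takes
every value in $\F_q$, so
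\begin{align}\label{eq:onto}
  \{[g,h]:h\in G\} & = G' & (g & \in G\setminus G').
\end{align}

Let $\Tr:\F_q\to\F_p$ be the trace, and let $\perp$ refer to the nondegenerate form $\Tr(xy)$ on
$\F_q$. Then $N\mapsto N^{\perp}$ is a bijection from the subspaces of codimension $2$ to those
of dimension $2$. Since $e$ is prime, every element of $\F_q\setminus\F_p$ has degree $e$ over
$\F_p$.

\section{A formula for commutator relations}\label{sec:formula}

For an alternating $(k\times k)$-matrix $A$ over $\F_p$, define the word
\begin{align*}
  w_A(g_1,\dots,g_k) & = \prod_{i<j}[g_i,g_j]^{A_{ij}}.
\end{align*}
Given an $\F_p$-space $R$ of such matrices and $G\in\Gpe$, let $P(R,G)$ be the proportion of
tuples $g\in G^k$ with $w_A(g)=1$ for all $A\in R$. This number depends only on $R$ and the
isomorphism type of $G$.

\begin{thm}\label{thm:formula}
If $G=H/N\in\Gpe$ and $a,b$ is a basis of $N^{\perp}$, then
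\begin{align*}
  P(R,G) & = \frac{1}{|R|^2}\sum_{A,B\in R} q^{-\rank(aA+bB)}.
\end{align*}
\end{thm}

\begin{proof}
Let $g_1,\dots,g_k$ be the images of independent, uniformly random elements
$(\alpha_i,\beta_i,\gamma_i)$ of $H$, and form the row vectors $\alpha,\beta\in\F_q^k$. By
\eqref{eq:comm}, $w_A(g)$ is the class modulo $N$ of
\begin{align*}
  \sum_{i<j}A_{ij}(\alpha_i\beta_j-\alpha_j\beta_i) & = \alpha A\beta^{\top}.
\end{align*}
As $N=\langle a,b\rangle^{\perp}$, the tuple $g$ satisfies all the relations exactly when
\begin{align}\label{eq:form}
  \Tr\big(\alpha(aA+bB)\beta^{\top}\big) & = 0 & \text{for all } & A,B\in R.
\end{align}
Fix $\alpha$. The left side of \eqref{eq:form} is an $\F_p$-bilinear form in the variables
$(A,B)\in R\oplus R$ and $\beta\in\F_q^k$. Its two kernels have the same codimension, because
row rank equals column rank. So the proportion of $\beta$ that satisfy \eqref{eq:form} equals
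the proportion of pairs $(A,B)$ with $\alpha(aA+bB)=0$.

Averaging over $\alpha$, we find that $P(R,G)$ is the probability that $\alpha(aA+bB)=0$ for
random $\alpha$, $A$, and $B$. For fixed $A$ and $B$ that probability is $q^{-\rank(aA+bB)}$.
\end{proof}

\section{Subgroups and quotients that agree}

\subsection{Fewer than $2e$ generators.}
The threshold $2e$ comes from the following observation.

\begin{lemma}\label{lem:rank}
Let $A$ and $B$ be alternating $(k\times k)$-matrices over $\F_p$ with $k<2e$. For every
$\theta\in\F_q\setminus\F_p$, the rank of $A+\theta B$ equals the rank of $A+tB$ over the
rational function field $\F_p(t)$.
\end{lemma}

\begin{proof}
Let $r$ be the rank over $\F_p(t)$, and choose an $(r\times r)$-submatrix $S(t)$ of $A+tB$ with
nonzero determinant $D(t)\in\F_p[t]$. Substituting $\theta$ for $t$ cannot raise the rank.
Suppose it lowers the rank. Alternating matrices have even rank, so $\rank S(\theta)\leq r-2$.
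Row operations over $\F_q$ then make two rows of $S(t)$ divisible by $t-\theta$. Thus $\theta$
is a multiple root of $D$, and so is each of its $e$ conjugates. This contradicts
$\deg D\leq r<2e$.
\end{proof}

\begin{prop}\label{prop:hom}
If $d(J)<2e$, then $|\Hom(J,G)|$ is the same for all $G\in\Gpe$.
\end{prop}

\begin{proof}
Each $G\in\Gpe$ obeys the laws $x^p=1$ and $[[x,y],z]=1$. After passing to a quotient of $J$ we
may assume that $J$ obeys them too. Take generators $x=(x_1,\dots,x_k)$ of $J$ with $k=d(J)$,
and let $R$ be the space of alternating matrices $A$ with $w_A(x)=1$.

Using only the two laws, any word can be collected into the form
$x_1^{n_1}\cdots x_k^{n_k}\,w_A(x)$ with $0\leq n_i<p$. The $x_i$ give a basis of $J/J'$, so this
word is trivial in $J$ exactly when every $n_i=0$ and $A\in R$. Therefore $x_i\mapsto g_i$
extends to a homomorphism $J\to G$ exactly when $w_A(g)=1$ for all $A\in R$. That is,
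\begin{align*}
  |\Hom(J,G)| & = |G|^k\,P(R,G).
\end{align*}
In Theorem~\ref{thm:formula} we have $\rank(aA+bB)=\rank(A+\theta B)$ with
$\theta=b/a\notin\F_p$. By Lemma~\ref{lem:rank}, no term of the formula depends on $N$.
\end{proof}

\subsection{Subgroups.}
Proposition~\ref{prop:hom} applies to every group that occurs in a subgroup profile.

\begin{lemma}\label{lem:gen}
Every proper subgroup $K$ of a group $G=H/N\in\Gpe$ has $d(K)<2e$.
\end{lemma}

\begin{proof}
If $K'=G'$, then $p^{d(K)}=|K:G'|<|G:G'|=p^{2e}$. Otherwise $K'\leq c^{\perp}/N$ for some nonzero
$c\in N^{\perp}$. The image of $K$ in $G/G'=\F_q^2$ is then totally isotropic for the
nondegenerate form $\Tr(c(\alpha\beta'-\alpha'\beta))$, so its $\F_p$-dimension is at most $e$.
Hence $d(K)\leq\log_p|K|\leq e+2<2e$.
\end{proof}

\begin{prop}\label{prop:sub}
All groups in $\Gpe$ have the same subgroup profile.
\end{prop}

\begin{proof}
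Let $\inj(J,G)$ count the injective homomorphisms $J\to G$. Sorting homomorphisms by their
kernels gives
\begin{align*}
  |\Hom(J,G)| & = \inj(J,G)+\sum_{1\neq L\trianglelefteq J}\inj(J/L,G).
\end{align*}
Since $d(J/L)\leq d(J)$, Proposition~\ref{prop:hom} and induction on $|J|$ show that $\inj(J,G)$
is independent of $G\in\Gpe$ whenever $d(J)<2e$. So is $\inj(J,G)/|\Aut(J)|$, which is the number
of subgroups of $G$ isomorphic to $J$. These subgroups are proper because $d(G)=2e$, and by
Lemma~\ref{lem:gen} every proper subgroup is counted in this way.
\end{proof}

\subsection{Quotients.}
These can simply be listed.

\begin{prop}\label{prop:quo}
All groups in $\Gpe$ have the same quotient-group profile.
\end{prop}

\begin{proof}
By \eqref{eq:onto}, a nontrivial normal subgroup of $G=H/N$ either contains $G'$ or is one of the
$p+1$ subgroups of order $p$ in $G'$. The first kind gives the quotients of $G/G'\cong\F_p^{2e}$,
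whatever $N$ is. The second kind gives groups $H/c^{\perp}$ with $c\neq 0$. Each of these is
isomorphic to $H/\ker\Tr$, because the automorphism
$(\alpha,\beta,\gamma)\mapsto(c\alpha,\beta,c\gamma)$ of $H$ carries $c^{\perp}$ to $\ker\Tr$.
\end{proof}

\section{Telling the groups apart}\label{sec:types}

We now apply the same formula with $k=2e$.

\begin{prop}\label{prop:types}
There are at least $p^{e-3}/e$ isomorphism classes in $\Gpe$.
\end{prop}

\begin{proof}
Let $f\in\F_p[t]$ be monic and irreducible of degree $e$, with companion matrix $C$. Put
\begin{align*}
  R_f & = \left\{\begin{bmatrix} 0 & X\\ -X^{\top} & 0\end{bmatrix} :
     X\in\F_pI+\F_pC\right\}.
\end{align*}
As $A$ and $B$ range over $R_f$, the upper right block of $aA+bB$ is $xI-yC$, where $(x,y)$ runs
once through $N^{\perp}\times N^{\perp}$. So Theorem~\ref{thm:formula} gives
\begin{align*}
  P(R_f,H/N) & = p^{-4}\sum_{x,y\in N^{\perp}} q^{-2\rank(xI-yC)}.
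\end{align*}
For $(x,y)\neq(0,0)$, the matrix $xI-yC$ has full rank $e$ unless $y\neq 0$ and $f(x/y)=0$.
Therefore
\begin{align}\label{eq:detect}
  P(R_f,H/N) & > p^{-4}\big(1+(p^4-1)q^{-2e}\big)
\end{align}
if, and only if, some root of $f$ is a ratio of two elements of $N^{\perp}$. In that case say
that $H/N$ {\em detects} $f$. By \eqref{eq:detect}, isomorphic groups detect the same
polynomials.

There are $(p^e-p)/e$ polynomials $f$. Each is detected by some group in $\Gpe$: take
$N=\langle 1,\theta\rangle^{\perp}$ for a root $\theta\in\F_q$ of $f$. On the other hand, a ratio
$x/y\notin\F_p$ comes from an ordered basis $(x,y)$ of $N^{\perp}$, and scaling the basis by
$\F_p^{\times}$ leaves the ratio unchanged. So there are at most $(p^2-1)(p^2-p)/(p-1)=p^3-p$
such ratios. Each is a root of just one $f$, so one isomorphism class detects at most $p^3-p$
polynomials. The number of classes is thus at least
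\[
  \frac{p^e-p}{e\,(p^3-p)}\geq\frac{p^{e-3}}{e}. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We saw in the preliminaries that each $N$ is normal and that $d(H/N)=2e$. The profiles agree by
Propositions~\ref{prop:sub} and~\ref{prop:quo}, and Proposition~\ref{prop:types} bounds the
number of isomorphism classes.
\end{proof}

\begin{remark}
Wilson also notes, following \cite{LW}, that these groups have the same character table and
power maps. For completeness we recall the standard argument. By \eqref{eq:onto}, the conjugacy
classes of $G\in\Gpe$ are the single elements of $G'$ and the nontrivial cosets of $G'$. Let
$\chi$ be an irreducible character lying over a nontrivial character $\lambda$ of $G'$. For
$g\notin G'$ and $z\in G'$ we have $\chi(g)=\chi(gz)=\lambda(z)\chi(g)$, so $\chi$ vanishes off
$G'$. Having norm $1$, it equals $q\lambda$ on $G'$. The remaining irreducible characters are
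those of $G/G'$. As $G$ has exponent $p$, the table and the power maps are determined by
$G'\cong\F_p^2$ and $G/G'\cong\F_p^{2e}$.
\end{remark}

\end{document}
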